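\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\inv}{\operatorname{inv}}

\begin{document}

\title{Maximal Newton points and the exchange condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mili\'cevi\'c's formula, which expresses the maximum Newton point in an affine Schubert cell through the weight of a shortest path in the quantum Bruhat graph. The path comes from the exchange condition, applied while computing a Demazure product deep inside the dominant chamber. This product bounds every Newton point in the cell, and it also supplies an element attaining the bound. The proof uses only textbook facts about Coxeter groups and double cosets, is the same in every Lie type, and applies throughout the shrunken Weyl chambers.
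\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary explanation for a link, discovered by Mili\'cevi\'c \cite{Mil}, between Newton points in loop groups and a graph from quantum Schubert calculus. We first recall the known proofs and the earlier ideas on which ours draws, and then state the theorem informally.

\subsection{Maximal Newton points}

Kottwitz \cite{Kot} attached a \emph{Newton point} to each Frobenius-twisted conjugacy class in a reductive group, generalizing the Newton polygon of an isocrystal. By the specialization theorem of \cite{RR}, the Newton points occurring in an affine Schubert cell $IxI$ have a maximum $\nu_x$. Viehmann deduced from her theory of truncations that $\nu_x$ is the largest Newton point of an affine Weyl group element below $x$ in Bruhat order \cite[Corollary 5.6]{Vie}. Mili\'cevi\'c evaluated this maximum for $x$ far from the walls of the Weyl chambers \cite[Theorem 3.2]{Mil}. Her proof iterates the classification of covering relations by Lam and Shimozono \cite{LS}, and then rules out every non-translation below $x$ by a long convexity argument.

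Sadhukhan \cite{Sad} weakened the hypothesis on $x$, and He and Nie \cite{HN} extended the formula to the shrunken Weyl chambers. Both papers use Mili\'cevi\'c's theorem as an input. Schremmer \cite{SchNewton} proved a formula for arbitrary $x$ from the structure theory of twisted conjugacy classes. He also recovered the original theorem from a study of semi-infinite orbits and the double Bruhat graph \cite{SchDouble}.

\subsection{Demazure products}

The work closest to ours concerns the Demazure product $*$ on the affine Weyl group. Using minimal length elements and total positivity, He \cite{HeGeneric} related $\nu_x$ to the growth of the powers $x*\cdots*x$. He and Nie \cite{HN} computed Demazure products from Mili\'cevi\'c's theorem by inserting an auxiliary, very regular translation. Schremmer \cite{SchDemazure} described the whole affine Bruhat order and all Demazure products in terms of the quantum Bruhat graph, and studied in particular the products with one very regular factor. Combining this with Viehmann's theorem and He's ideas, he obtained a further description of $\nu_x$.

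\subsection{Main theorem and method}

We prove the following statement, whose precise form is Theorem \ref{T:main}.

\begin{main}
Let $x=t^{v\lambda}w$ lie in the shrunken Weyl chamber indexed by $v$. Then $\nu_x=\lambda-\gamma$, where $\gamma$ is the weight of any shortest path from $w^{-1}v$ to $v$ in the quantum Bruhat graph.
\end{main}

The hypothesis holds as soon as $\langle\lambda,\alpha_i\rangle\geq 2$ for all simple roots, so this contains the main theorem of \cite{Mil}. The statement is known in this generality \cite{HN, SchNewton}, and our contribution is the proof. It rests on one identity: if $a=t^\mu v^{-1}w$ with $\mu$ sufficiently dominant, then
\begin{equation}\label{E:key}
a*x=t^{\lambda-\gamma}a.
\end{equation}
Formula \eqref{E:key} is a special case of those in \cite{HN, SchDemazure}, but we obtain it directly. Multiply $a$ by a reduced word for $x$, skipping each letter which would decrease the length. By the exchange condition, the skipped letters trace a path from $w^{-1}v$ to $v$, and a comparison of lengths shows that this path is shortest. The theorem then follows in a few lines. Iterating \eqref{E:key} bounds all Newton points in $IxI$, and conjugating by $a$ produces an element which attains the bound.

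We therefore need neither Viehmann's theorem nor He's, and no specialization theorem, minimal length elements, or criterion for affine Bruhat order. We never examine the elements below $x$. About the quantum Bruhat graph we use only its definition. Apart from the definition of the Newton point, the only inputs are the standard facts listed in Section \ref{S:notation}.

\subsection{Future directions}

Schremmer's results are more general than Theorem \ref{T:main}. Outside the shrunken chambers $\nu_x$ need not be integral, so an identity as simple as \eqref{E:key} cannot always hold. It would be interesting to have an equally elementary construction of an element of $IxI$ with Newton point $\nu_x$ in that case.

\subsection{Overview of the paper}

Section \ref{S:NPs} fixes notation and describes the Newton point as a growth rate. Section \ref{S:QBG} defines the quantum Bruhat graph and states the theorem. The proof consists of two propositions. Proposition \ref{T:product} establishes \eqref{E:key}, and Proposition \ref{T:newton} converts it into a statement about Newton points. We close with remarks on the hypothesis in Section \ref{S:remarks}.

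\section{The Poset of Newton Points}\label{S:NPs}

This section collects the background which we need. Its two lemmas are well known, and we include their short proofs.

\subsection{Notation}\label{S:notation}

Our conventions are those of \cite{Mil}. Let $G$ be a split connected semisimple group over $\F_q$, with split maximal torus $T$ and Borel subgroup $B\supset T$. Write $R\supset R^+\supset\Delta$ for the roots, positive roots, and simple roots, $2\rho$ for the sum of the positive roots, and $Q^\vee$ for the coroot lattice. The Weyl group $W$ has reflections $r_\alpha$ and longest element $w_0$. In the dominance order on $X_*(T)\otimes\R$, we have $\mu\leq\mu'$ when $\mu'-\mu$ has nonnegative coordinates in the basis of simple coroots.

Let $F=\overline{\F_q}((t))$, with the Frobenius $\sigma$ acting on coefficients, and put $t^\mu=\mu(t)$ for $\mu\in X_*(T)$. Let $K=G(\overline{\F_q}[[t]])$, and let $I\subset K$ be the preimage of the Borel subgroup opposite to $B$ under $t\mapsto 0$. Both $K$ and $I$ are $\sigma$-stable.

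The affine Weyl group $\widetilde W=Q^\vee\rtimes W$ is a Coxeter group. Its simple reflections are those in the walls of the base alcove, which is given by $0<\langle\,\cdot\,,\alpha\rangle<1$ for $\alpha\in R^+$. Its reflections are the elements $t^{n\alpha^\vee}r_\alpha$ with $\alpha\in R^+$ and $n\in\Z$. We write $\ell$ for length, $\leq$ for Bruhat order, and $z\gtrdot z'$ when $z^{-1}z'$ is a reflection and $\ell(z')=\ell(z)-1$. Lifting $W$ to $N_G(T)(\F_q)$ gives each $z\in\widetilde W$ a $\sigma$-fixed representative $\dot z\in G(F)$.

We use the following facts, in which $y,z\in\widetilde W$ and $s$ is a simple reflection. See \cite[Chapters 1 and 2]{BB} for the first two, and \cite{IM, BT} for the others.
\begin{enumerate}
\item[(F1)] \emph{Exchange condition.} If $zs<z$, then every reduced word for $z$ becomes a reduced word for $zs$ upon deleting a suitable letter.
\item[(F2)] \emph{Lifting property.} If $y\leq z$, then both $y$ and $ys$ are at most $\max\{z,zs\}$.
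\item[(F3)] \emph{Length formula.} Let $\chi(\beta)$ be $0$ for positive roots and $1$ for negative roots. For $z=t^\mu u^{-1}$ with $u\in W$, and for $\beta\in R$, put
\[
\ell_\beta(z)=\langle\mu,\beta\rangle+\chi(\beta)-\chi(u\beta).
\]
Then $\ell_{-\beta}(z)=-\ell_\beta(z)$ and $\ell(z)=\sum_{\alpha\in R^+}|\ell_\alpha(z)|$.
\item[(F4)] \emph{Products of cells.} The cells $IzI$ are pairwise disjoint. The product $IzI\cdot IsI$ equals $IzsI$ if $zs>z$, and $IzsI\cup IzI$ otherwise. In particular, $IzI\cdot IyI=IzyI$ whenever $\ell(zy)=\ell(z)+\ell(y)$.
\item[(F5)] \emph{Cartan decomposition.} Each $g\in G(F)$ lies in $Kt^{\inv(g)}K$ for a unique dominant cocharacter $\inv(g)$, and $\inv(gg')\leq\inv(g)+\inv(g')$.
\end{enumerate}

\subsection{Newton points via the Cartan decomposition}

For $g\in G(F)$, put
\[
g^{(n)}=g\,\sigma(g)\cdots\sigma^{n-1}(g).
\]
The \emph{Newton point} of $g$ is the dominant element $\nu(g)\in X_*(T)\otimes\Q$ such that
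\begin{equation}\label{E:nu}
g^{(e)}=h\,t^{e\nu(g)}\,\sigma^e(h)^{-1}
\end{equation}
for some $h\in G(F)$ and some integer $e\geq1$ with $e\nu(g)\in X_*(T)$; see \cite[\S4]{Kot}. It is invariant under $\sigma$-conjugation $g\mapsto h^{-1}g\,\sigma(h)$.

This agrees with the description in \cite[\S2.4]{Mil}. Indeed, every $g$ is $\sigma$-conjugate to some $t^\kappa\dot w$ with $\kappa\in X_*(T)$ and $w\in W$ \cite[Corollary 7.2.2]{GHKR}. If $e$ is the order of $\dot w$, then $(t^\kappa\dot w)^{(e)}=t^{\kappa+w\kappa+\cdots+w^{e-1}\kappa}$. So \eqref{E:nu} holds with $\nu(g)$ the dominant conjugate of the average of the $w^i\kappa$.

\begin{lemma}\label{T:limit}
As $n\to\infty$ through multiples of $e$, we have $\inv(g^{(n)})/n\to\nu(g)$.
\end{lemma}

\begin{proof}
For these $n$, Equation \eqref{E:nu} gives $g^{(n)}=h\,t^{n\nu(g)}\sigma^n(h)^{-1}$. Put $c=\inv(h)+\inv(h^{-1})$. Since $\inv\circ\,\sigma=\inv$, fact (F5) gives $n\nu(g)-c\leq\inv(g^{(n)})\leq n\nu(g)+c$.
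\end{proof}

\subsection{Newton points in affine Schubert cells}

For $x\in\widetilde W$, the set
\[
\mathcal N(G)_x=\{\nu(g)\mid g\in IxI\}
\]
is partially ordered by dominance. Its maximum is the \emph{maximum Newton point} $\nu_x$. To bound it, we use the affine Schubert varieties $S_z=\bigcup_{y\leq z}IyI$.

\begin{lemma}\label{T:bound}
Let $z=t^\mu u^{-1}\in\widetilde W$ with $\mu$ dominant. Then $\inv(g)\leq\mu$ for all $g\in S_z$.
\end{lemma}

\begin{proof}
Suppose that $ry<y$ for a reflection $r=t^{n\alpha^\vee}r_\alpha$. The hyperplane $\langle\,\cdot\,,\alpha\rangle=n$ then separates the base alcove from its image under $y$, so $n$ lies weakly between $0$ and $\langle y(0),\alpha\rangle$. Hence $ry(0)=r_\alpha y(0)+n\alpha^\vee$ lies on the segment from $r_\alpha y(0)$ to $y(0)$. Descending from $z$, we see that $y(0)$ lies in the convex hull of $W\mu$ for all $y\leq z$. If $g\in IyI$, then $\inv(g)$ is $W$-conjugate to $y(0)$. It thus lies in the same convex hull, all of whose points are at most $\mu$.
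\end{proof}

\section{The Quantum Bruhat Graph and the Main Theorem}\label{S:QBG}

We now recall the graph of Brenti, Fomin, and Postnikov \cite{BFP} and state the theorem precisely.

\subsection{The quantum Bruhat graph}

The vertex set is $W$. For $u\in W$ and $\alpha\in R^+$, there is an edge $u\longrightarrow ur_\alpha$ of \emph{weight} $n\alpha^\vee$ whenever $n\in\{0,1\}$ and
\begin{equation}\label{E:edge}
\ell(ur_\alpha)=\ell(u)+1-n\langle\alpha^\vee,2\rho\rangle.
\end{equation}
Thus $n=0$ gives the upward edges and $n=1$ the downward ones. Weights are added along directed paths. If $\alpha$ is simple, then $u\longrightarrow ur_\alpha$ is always an edge, so there is a path from any vertex to any other.

\subsection{Statement of the main theorem}

An element $x\in\widetilde W$ lies in the \emph{shrunken $v$-chamber}, where $v\in W$, if $\ell_{v\alpha}(x)>0$ for all $\alpha\in R^+$. For $x=t^{v\lambda}w$ we have
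\[
\ell_{v\alpha}(x)=\langle\lambda,\alpha\rangle+\chi(v\alpha)-\chi(w^{-1}v\alpha)\geq\langle\lambda,\alpha\rangle-1.
\]

\begin{theorem}\label{T:main}
Let $x=t^{v\lambda}w\in\widetilde W$ lie in the shrunken $v$-chamber, as is the case whenever $\langle\lambda,\alpha_i\rangle\geq2$ for all $\alpha_i\in\Delta$. Let $\gamma$ be the weight of any shortest path from $w^{-1}v$ to $v$ in the quantum Bruhat graph. Then $\mathcal N(G)_x$ has a maximum, and it equals
\[
\nu_x=\lambda-\gamma.
\]
\end{theorem}

Theorem 3.2 of \cite{Mil} is the case in which $\langle\lambda,\alpha_i\rangle>M$ for all $\alpha_i\in\Delta$, for a certain constant $M\geq6\ell(w_0)$.

\section{The Quantum Bruhat Graph and Demazure Products}\label{S:Demazure}

The goal of this section is the identity \eqref{E:key}. We prepare for it with two observations about the dominant chamber and a review of the Demazure product.

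\subsection{Edges and covering relations}

Call $z=t^\mu u^{-1}\in\widetilde W$ \emph{deep} if $\ell_\alpha(z)>0$ for all $\alpha\in R^+$, and call $u$ the \emph{direction} of $z$. By (F3), a deep element has length
\begin{equation}\label{E:deep}
\ell(z)=\langle\mu,2\rho\rangle-\ell(u).
\end{equation}
The first lemma is the easy part of the correspondence in \cite[Proposition 4.4]{LS} and \cite[Proposition 4.2]{Mil}, in which both elements are already known to be deep. The bound on $\ell(r_\alpha)$ in its proof is from \cite{BFP}, and we derive it as in \cite[\S3.1]{SchDemazure}.

\begin{lemma}\label{T:edge}
Let $z=t^\mu u^{-1}$ and $z'=t^{\mu'}(u')^{-1}$ be deep. Then $z\gtrdot z'$ if and only if there is an edge $u\longrightarrow u'$ of weight $\mu-\mu'$.
\end{lemma}

\begin{proof}
The element $z^{-1}z'$ is conjugate to $t^{\mu'-\mu}(u')^{-1}u$. It is therefore a reflection exactly when $u'=ur_\alpha$ and $\mu-\mu'=n\alpha^\vee$ for some $\alpha\in R^+$ and $n\in\Z$. In that case, \eqref{E:deep} turns the condition $\ell(z')=\ell(z)-1$ into \eqref{E:edge}. It remains to see that \eqref{E:edge} forces $n\in\{0,1\}$.

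Put $c=\langle\alpha^\vee,2\rho\rangle$. The reflection $r_\alpha$ permutes the positive roots which it keeps positive, so their sum pairs to zero with $\alpha^\vee$. Each of the other $\ell(r_\alpha)$ positive roots pairs with $\alpha^\vee$ to at least $1$, and $\alpha$ itself pairs to $2$. Hence $\ell(r_\alpha)\leq c-1$. Now \eqref{E:edge} gives $|1-nc|\leq c-1$, so $n\in\{0,1\}$.
\end{proof}

The second lemma is an instance of the length positivity studied in \cite[\S2.2]{SchNewton}.

\begin{lemma}\label{T:add}
Let $z$ be deep with direction $u$, and let $y\in\widetilde W$. Then $\ell(zy)=\ell(z)+\ell(y)$ if and only if $\ell_{u\alpha}(y)\geq0$ for all $\alpha\in R^+$.
\end{lemma}

\begin{proof}
The definition in (F3) gives $\ell_\alpha(zy)=\ell_\alpha(z)+\ell_{u\alpha}(y)$. Since $uR^+$ contains exactly one of $\pm\beta$ for each root $\beta$, we obtain
\[
\ell(z)+\ell(y)-\ell(zy)=\sum_{\alpha\in R^+}\Big(|\ell_\alpha(z)|+|\ell_{u\alpha}(y)|-|\ell_\alpha(z)+\ell_{u\alpha}(y)|\Big).
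\]
Each summand is nonnegative. As $\ell_\alpha(z)>0$, it vanishes exactly when $\ell_{u\alpha}(y)\geq0$.
\end{proof}

\subsection{Demazure products}

For a simple reflection $s$, put $z*s=\max\{z,zs\}$. For a reduced word $x=s_{i_1}\cdots s_{i_m}$, the \emph{Demazure product} is $z*x=(\cdots(z*s_{i_1})*\cdots)*s_{i_m}$. We record its standard properties; compare \cite[Lemma 1]{HeHecke}.

\begin{lemma}\label{T:Demazure}
Let $x,z\in\widetilde W$.
\begin{enumerate}
\item We have $S_z\cdot IxI\subseteq S_{z*x}$. In particular, $yx\leq z*x$ for all $y\leq z$.
\item We have $I(z*x)I\subseteq IzI\cdot IxI$.
\item If $z*x=zy$, then $\ell(zy)=\ell(z)+\ell(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $x$ is a simple reflection, (1) follows from (F2) and (F4), and (2) follows from (F4). Both extend by induction, since $IxI=Is_{i_1}I\cdots Is_{i_m}I$. For (3), suppose that $d$ of the $m$ steps increase the length. Then $y$ is a product of $d$ simple reflections, so $\ell(z)+d=\ell(zy)\leq\ell(z)+\ell(y)\leq\ell(z)+d$.
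\end{proof}

By (1) and (2), $z*x$ indexes the largest cell in $IzI\cdot IxI$, so it does not depend on the reduced word.

\subsection{Paths and the exchange condition}

We now come to the first of the two propositions.

\begin{prop}\label{T:product}
Let $x$ and $\gamma$ be as in Theorem \ref{T:main}, and put $\eta=\lambda-\gamma$. There is a constant $N\geq 0$ such that
\[
(t^\mu v^{-1}w)*x=t^{\mu+\eta}v^{-1}w
\]
for every $\mu\in Q^\vee$ with $\langle\mu,\alpha_i\rangle\geq N$ for all $\alpha_i\in\Delta$. Moreover, $\eta$ is dominant.
\end{prop}

In the proof, each skipped letter contributes an edge, much as the folds of an alcove walk do in \cite{LL, OS}. We first show this in an example.

\begin{example}
Let $G=SL_3$, with $\theta=\alpha_1+\alpha_2$ and $s_0=t^{\theta^\vee}r_\theta$. Take $x=t^{2\theta^\vee}s_1s_2=s_0s_1s_2s_1s_0s_1$, so that $v=1$, and let $a=t^\mu s_1s_2$ with $\mu$ very dominant. The six steps in the computation of $a*x$ give
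\[
a,\quad a,\quad t^\mu s_1,\quad t^\mu,\quad t^{\mu+\theta^\vee}s_1s_2s_1,\quad t^{\mu+\theta^\vee}s_1s_2.
\]
The first two letters are skipped, so $a*x=(as_1s_0)x$. The left factor is reached from $a$ by the chain
\[
a\ \gtrdot\ as_0=t^{\mu-\alpha_1^\vee}s_2\ \gtrdot\ as_1s_0=t^{\mu-\theta^\vee}.
\]
The directions form the shortest path $s_2s_1\longrightarrow s_2\longrightarrow1$, of weight $\theta^\vee$, and indeed $a*x=t^{2\theta^\vee-\theta^\vee}a$.
\end{example}

\begin{proof}[Proof of Proposition \ref{T:product}]
Let $w^{-1}v=u_0\longrightarrow\cdots\longrightarrow u_k=v$ be the given shortest path, and let $\gamma_i$ be the weight of its first $i$ edges. Put
\[
m=\ell(x),\qquad a=t^\mu u_0^{-1}=t^\mu v^{-1}w,\qquad c_i=t^{\mu-\gamma_i}u_i^{-1}.
\]
Choose $N$ so that every $c_i$, and every $ay$ with $\ell(y)\leq2m$, is deep. This is possible because each of them is $t^\mu$ times an element of a finite set which does not depend on $\mu$.

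\smallskip
\emph{Step 1: the product gives a path.} Fix a reduced word $x=s_{i_1}\cdots s_{i_m}$, put $x_j=s_{i_1}\cdots s_{i_j}$, and define $z_j$ by $a*x_j=z_jx_j$. Thus $z_0=a$. We show by induction on $j$ that $\ell(z_jx_j)=\ell(z_j)+j$, and that for $j\geq1$ either $z_{j-1}=z_j$ or $z_{j-1}\gtrdot z_j$.

Write $s=s_{i_j}$. If $z_{j-1}x_{j-1}s>z_{j-1}x_{j-1}$, then $z_j=z_{j-1}$ and both claims hold. Otherwise $z_jx_j=z_{j-1}x_{j-1}$, so
\[
z_jx_{j-1}=z_{j-1}x_{j-1}s<z_{j-1}x_{j-1}.
\]
Concatenate reduced words for $z_{j-1}$ and $x_{j-1}$. The result is reduced by induction, and by (F1), deleting one letter gives a reduced word for $z_jx_{j-1}$. That letter is not in the word for $x_{j-1}$, because $x_{j-1}s>x_{j-1}$. So it is in the word for $z_{j-1}$, and what remains of that word is a reduced word for $z_j$. Hence $z_{j-1}\gtrdot z_j$ and $\ell(z_jx_j)=\ell(z_{j-1})+j-1=\ell(z_j)+j$, which completes the induction.

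Each $z_j=(a*x_j)x_j^{-1}$ has the form $ay$ with $\ell(y)\leq2j$, and so is deep. By Lemma \ref{T:edge}, the covering relations just found give a path with $\ell(a)-\ell(z_m)$ edges from $u_0$ to the direction $u$ of $z_m$. Since $\ell(z_mx)=\ell(z_m)+\ell(x)$, Lemma \ref{T:add} shows that $\ell_\beta(x)\geq0$ for all $\beta\in uR^+$. By hypothesis, $\ell_\beta(x)<0$ for all $\beta\in-vR^+$. Hence $uR^+=vR^+$, that is, $u=v$. Our path therefore has at least $k$ edges, and
\begin{equation}\label{E:upper}
\ell(a*x)=\ell(z_m)+m\leq\ell(a)-k+m.
\end{equation}

\smallskip
\emph{Step 2: the given path gives the product.} By Lemma \ref{T:edge}, we have $a=c_0\gtrdot c_1\gtrdot\cdots\gtrdot c_k$. Thus $c_kx\leq a*x$ by Lemma \ref{T:Demazure}(1). Since $c_k$ has direction $v$, Lemma \ref{T:add} gives $\ell(c_kx)=\ell(a)-k+m$. Comparing with \eqref{E:upper}, we conclude that
\[
a*x=c_kx=t^{\mu-\gamma}v^{-1}\,t^{v\lambda}w=t^{\mu+\eta}v^{-1}w.
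\]

Finally, this equation can be written as $a*x=a\,t^{u_0\eta}$. The lengths of these two factors add, by Lemma \ref{T:Demazure}(3). So Lemma \ref{T:add} gives $\langle\eta,\alpha\rangle=\ell_{u_0\alpha}(t^{u_0\eta})\geq0$ for all $\alpha\in R^+$.
\end{proof}

\section{Demazure Products Determine Newton Points}\label{S:Final}

Proposition \ref{T:product} says that Demazure multiplication by $x$ translates certain elements by $\eta$. We now show that this property alone identifies $\nu_x$, and the main theorem follows.

\subsection{From translations to Newton points}

The upper bound in the second proposition compares twisted powers with Demazure products, as in \cite{HeGeneric}. For the lower bound, a single conjugation suffices.

\begin{prop}\label{T:newton}
Let $x\in\widetilde W$ and $u\in W$, let $\mu,\eta\in Q^\vee$ be dominant, and put $a_n=t^{\mu+n\eta}u^{-1}$. If $a_n*x=a_{n+1}$ for all $n\geq0$, then $\eta$ is the maximum of $\mathcal N(G)_x$.
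\end{prop}

\begin{proof}
Let $g\in IxI$, so that every $\sigma^i(g)$ lies in $IxI$. We have $1\in S_{a_0}$, and $S_{a_n}\cdot IxI\subseteq S_{a_{n+1}}$ by Lemma \ref{T:Demazure}(1). Hence $g^{(n)}\in S_{a_n}$ for all $n$, and Lemma \ref{T:bound} gives $\inv(g^{(n)})\leq\mu+n\eta$. Dividing by $n$ and applying Lemma \ref{T:limit}, we find that $\nu(g)\leq\eta$.

To attain the bound, apply Lemma \ref{T:Demazure}(2) to obtain
\[
t^\eta\dot a_0\in Ia_1I\subseteq I\dot a_0\cdot IxI.
\]
Thus there are $b\in It^\eta$ and $g\in IxI$ with $b\,\dot a_0=\dot a_0\,g$. Since $\sigma$ fixes $\dot a_0$, the elements $g$ and $b$ are $\sigma$-conjugate. By (F3) we have $\ell(t^{n\eta})=n\ell(t^\eta)$, so (F4) gives $b^{(n)}\in(It^\eta I)^n=It^{n\eta}I$. Therefore $\inv(b^{(n)})=n\eta$, and $\nu(g)=\nu(b)=\eta$ by Lemma \ref{T:limit}.
\end{proof}

\subsection{Proof of the main theorem}

It remains to combine the two propositions.

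\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\eta=\lambda-\gamma$, take $N$ from Proposition \ref{T:product}, and fix $\mu\in Q^\vee$ with $\langle\mu,\alpha_i\rangle\geq N$ for all $\alpha_i\in\Delta$. Since $\eta$ is dominant, $\mu+n\eta$ satisfies the same inequalities for every $n\geq0$. By Proposition \ref{T:product}, the elements $a_n=t^{\mu+n\eta}v^{-1}w$ thus satisfy $a_n*x=a_{n+1}$. Proposition \ref{T:newton} now gives $\nu_x=\lambda-\gamma$.
\end{proof}

\subsection{Remarks on regularity}\label{S:remarks}

Superregularity of $\lambda$ plays no role, because all covering relations in the proof take place near the auxiliary element $a$, which we may put as far from the walls as we like. The hypothesis on $x$ serves only to say that $v$ is the unique direction of a deep element $z$ with $\ell(zx)=\ell(z)+\ell(x)$.

The constant $2$ in Theorem \ref{T:main} cannot be lowered to $1$, as was already noted in \cite[\S6.3]{Mil}. For example, if $G=SL_3$ and $x=t^{\alpha_1^\vee+\alpha_2^\vee}s_1$, then $\gamma=\alpha_1^\vee$, and $\lambda-\gamma=\alpha_2^\vee$ is not dominant.

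Finally, the proof applies to each shortest path separately, and any ordered pair of vertices has the form $(w^{-1}v,v)$. It therefore also recovers the fact that all shortest paths with given endpoints have the same weight \cite[Lemma 1]{Pos}, which is an input in \cite{Mil}.

\end{document}
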